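# Kernel Ridge Inference on Panel Data Models without Restrictions on N and T

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study kernel ridge regression in panels with $N$ units, $T$ periods and interactive fixed effects. Zhao, Liu and Shang (2017) proved a joint limit theorem for the unit-specific estimators under $T/N\to0$, and expected the bias to be uncorrectable when $T\ge N$. We show that it can be removed for every relative growth of $N$ and $T$, by using one cross section average as an instrument for another. If $N\to\infty$, however slowly, the limit is the one obtained with observed factors. Centered joint normality also holds for every fixed $N\ge3$. For the original estimator, the exact threshold is $T=o(N^2)$. In the homogeneous model we obtain the minimax rate and valid confidence intervals whenever $NT\to\infty$.

## 1 Introduction

Interactive fixed effects allow a few unobserved time series to drive the responses and covariates of all units in a panel. Linear models of this kind are usually fitted by least squares (Bai, 2009) or by common correlated effects (Pesaran, 2006). The latter method uses cross section averages as proxies for the factors. These proxies are noisy, so the theory restricts the length of the panel. Pesaran's unit-level limit theorem, for example, requires $T/N^2\to0$.

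Nonparametric extensions need stronger restrictions. In the sieve method of Su and Jin (2012), $T/N$ must vanish even after multiplication by the number of basis functions. Zhao, Liu and Shang (2017), henceforth ZLS, introduced a kernel ridge regression (KRR) method. Their main result, Theorem 3.4, gives joint normality of the linear and nonlinear estimators when $T/N\to0$. They expect that the bias cannot be corrected when $T\ge N$, and their convergence rates stop improving in $T$ once $T$ exceeds $N$.

This paper removes these restrictions.

1. Theorem 3.2 gives the joint limit of ZLS, for a modified estimator, with no condition linking $N$ and $T$. It also covers fixed $N\ge3$. Their entropy conditions and their smoothness condition on the conditional mean of the proxies are not needed.
2. Theorem 3.4 finds the bias of the ZLS estimator. It has order $1/N$, so $T=o(N^2)$ is sufficient for their conclusion and in general necessary.
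3. Theorems 3.1 and 4.1 give the convergence rates of KRR with observed factors. Theorem 4.2 gives confidence intervals in the homogeneous model, where either $N$ or $T$ may be fixed.

Instrumenting one noisy measurement of a factor by another goes back to Madansky (1964). The closest use of this idea is by Harding, Lamarche and Muris (2022), who take averages over disjoint groups as proxies and instruments in a linear model, with no restriction on the size of the groups. The idea also underlies proxy controls (Deaner, 2018) and proximal synthetic controls (Shi et al., 2021). Reducing the averages to their leading directions follows Juodis (2022) and Rücker, Vogt and Linton (2026). The latter paper treats parametric additive models with $N\to\infty$. Chen, Ma and Yu (2026) split the units into three folds to estimate a scalar coefficient, under conditions that include $T/N^2\to0$. What we add is the theory for an infinite-dimensional regression function over the whole range of $(N,T)$.

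Section 2 gives the model and the kernel framework. Sections 3 and 4 treat the heterogeneous and homogeneous models. All proofs are in Section 5.

## 2 Preliminary

### 2.1 Panel Data Models with Interactive Fixed Effects

For $i\in[N]$ and $t\in[T]$, let
$$Y_{it}=g_i(X_{it})+\gamma_i'f_t+\epsilon_{it},\qquad X_{it}=\Gamma_i'f_t+v_{it}\in\mathcal X\subseteq\mathbb R^d.\tag{2.1}$$
Here $f_t=(f_{1t}',f_{2t}')'\in\mathbb R^q$. Only $f_{1t}\in\mathbb R^{q_1}$ is observed, and $q$ may be unknown. The loadings are nonrandom. Put $p=q_1+d$ and $\dot v_{jt}=(0',v_{jt}')'$, and define the $p\times q$ matrix $L_j$ by
$$\dot X_{jt}:=(f_{1t}',X_{jt}')'=L_jf_t+\dot v_{jt}.$$

Partition $[N]$ into three groups $A,B,C$. Averaging $\dot X_{jt}$ over a group $\mathcal S$ and stacking over $t$ gives the $T\times p$ matrix
$$Z_{\mathcal S}=FL_{\mathcal S}'+U_{\mathcal S},$$
where $F$ and $U_{\mathcal S}$ have rows $f_t'$ and $u_{\mathcal St}'$. We omit the subscript when $\mathcal S=[N]$. If $q=p$, the linear parameter of ZLS is $\beta_i=(L')^{-1}\gamma_i$.

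**Assumption 1.** The parameters and error laws of each unit do not change with $(N,T)$, and the partition depends only on $N$.

(a) The variables $\epsilon_{jt}$ and $v_{jt}$ are all mutually independent, and independent of $F$. They are centered, have laws free of $t$, and have uniformly bounded fourth moments. The variances $\sigma_j^2=E\epsilon_{jt}^2$ are bounded away from zero.

(b) The loadings are uniformly bounded. For $\mathcal S=A,B,C,[N]$, both $\pi_{\mathcal S}=|\mathcal S|/N$ and the $q$th singular value of $L_{\mathcal S}$ are bounded away from zero.

**Remark 2.1.** For large $N$, the rank condition on the groups follows from the usual one on $L$. Indeed, a random split into nearly equal groups has $E\|L_{\mathcal S}-L\|^2=O(1/N)$, so it satisfies (b) with probability $1-O(1/N)$. For the results on the regression functions, $X_{jt}$ may be replaced in $\dot X_{jt}$ by $W_jX_{jt}$, with bounded nonrandom matrices $W_j$ of a common size. The proofs are unchanged, and more than $d$ latent factors are then allowed.

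Write $L_{\mathcal S}^+=(L_{\mathcal S}'L_{\mathcal S})^{-1}L_{\mathcal S}'$, $\nu_{\mathcal St}=L_{\mathcal S}^+u_{\mathcal St}$ and $b_i=(L_A^+)'\gamma_i$. Then
$$Y_{it}=g_i(X_{it})+(Z_Ab_i)_t+e_{it},\qquad e_{it}=\epsilon_{it}-u_{At}'b_i.\tag{2.2}$$
For $i\in C$, the error $e_{it}$ is independent of $X_{it}$ and $Z_B$. So $Z_B$ is an exact instrument, whatever $N$ is.

Let $M_{\mathcal S\mathcal S'}=Z_{\mathcal S}'Z_{\mathcal S'}/T$ and $\delta=(NT)^{-1/2}$. Let $\hat q$ be the number of singular values of $M_{BC}$ above $\delta^{1/2}$. Let $Q_A,Q_B,Q_C$ contain the $\hat q$ leading left singular vectors of $M_{AC},M_{BC},M_{CB}$, respectively. If $q=p$ is known, take $Q_{\mathcal S}=I$.

### 2.2 Kernel Ridge Regression

The regression function belongs to a separable reproducing kernel Hilbert space $\mathcal H$ on $\mathcal X$, with bounded measurable kernel $K$ and inner product $\langle\cdot,\cdot\rangle$. Given a design law $\mu$, specified in each section, assume $\Sigma=\int K_x\otimes K_x\,d\mu\ne0$. For a penalty $\eta>0$, put $\Sigma_\eta=\Sigma+\eta$ and
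$$\|\varphi\|_\eta^2=\int\varphi^2d\mu+\eta\|\varphi\|_{\mathcal H}^2,\qquad h^{-1}=\operatorname{tr}(\Sigma\Sigma_\eta^{-1}),\qquad \kappa=\sup_x\|\Sigma_\eta^{-1/2}K_x\|_{\mathcal H}^2.$$
Then $\varphi(x)^2\le\kappa\|\varphi\|_\eta^2$ and $h^{-1}\le\kappa\lesssim\eta^{-1}$. The bounded eigenfunctions assumed by ZLS give $\kappa\lesssim h^{-1}$, which we do not require.

The smoothing bias of $g$ is measured by
$$\Delta=\eta\|\Sigma_\eta^{-1/2}g\|_{\mathcal H}\le\sqrt\eta\,\|g\|_{\mathcal H}.$$
If $\mu$ is fixed and $\Sigma$ is injective, dominated convergence gives $\Delta=o(\sqrt\eta)$; compare Shang and Cheng (2015). Finally, let $\Phi_i\varphi=(\varphi(X_{i1}),\dots,\varphi(X_{iT}))'$.

**Example 2.2.** Let $\mathcal H$ be the Sobolev space of order $m>d/2$ of periodic functions with zero integral. Suppose the densities of $v_{jt}$ modulo $\mathbb Z^d$ are uniformly bounded above and below, as for a common nondegenerate Gaussian law. The same bounds then hold for $X_{jt}$ given $F$. Comparison with the Fourier basis gives $\kappa\asymp h^{-1}\asymp\eta^{-d/(2m)}$. We verify all design conditions for this example in Section A.5.

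## 3 Heterogeneous Model

Fix a unit $i$ and label the groups so that $i\in C$. We drop the index $i$ and take $\mu$ to be the law of $X_t$. Throughout this section $T\to\infty$, and $N=N_T\ge3$ is arbitrary.

### 3.1 Estimation Procedure

Let $\mathbf K=\Phi\Phi^*$ be the kernel matrix, $S=\mathbf K(\mathbf K+T\eta I)^{-1}$ and $R=I-S$. Define
$$\hat b=Q_A(Q_B'Z_B'RZ_AQ_A)^{-1}Q_B'Z_B'RY,\qquad \hat g=\Phi^*(\mathbf K+T\eta I)^{-1}(Y-Z_A\hat b).\tag{3.1}$$
Thus $\hat g(x_0)=w'(Y-Z_A\hat b)$, with $w=(\mathbf K+T\eta I)^{-1}\Phi K_{x_0}$. When $q=p$, we convert $\hat b$ into an estimator of $\beta$ by
$$\hat\beta=(\hat\Lambda')^{-1}\hat b,\qquad \hat\Lambda=\pi_AI+\pi_BM_{BC}M_{AC}^{-1}+\pi_CM_{CB}M_{AB}^{-1}.$$
The ZLS estimator is $\tilde\beta=(Z'RZ)^{-1}Z'RY$ and $\tilde g(x_0)=w'(Y-Z\tilde\beta)$.

### 3.2 Rate of Convergence

Let $r_t$ be the residual from projecting each coordinate of $f_t$ on the $L^2$ closure of $\{\varphi(X_t):\varphi\in\mathcal H\}$. Put $\Omega=Er_tr_t'$.

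**Assumption 2.**

(a) The process $f_t$ is strictly stationary and absolutely regular, with coefficients $\vartheta(k)\to0$. Also $E\|f_t\|^2<\infty$, and $\Omega$ is positive definite.

(b) We have $\eta\to0$, and there are integers $k=k_T\ge1$ with $\kappa\vartheta(k)\to0$ and $k\kappa\log(2+\kappa)=o(T)$.

Under geometric mixing, (b) holds if $\kappa\log^2(2+\kappa)=o(T)$. It then holds for every bounded kernel when $T\eta/\log^2T\to\infty$.

**Theorem 3.1.** Under Assumptions 1 and 2,
$$\|\hat g-g\|_\eta=O_P\big((Th)^{-1/2}+\Delta\big).$$
If $q=p$, then also $\|\hat\beta-\beta\|=O_P(T^{-1/2}+\Delta)$.

The rate of ZLS has the additional term $(Nh)^{-1/2}$. In Example 2.2 with summable $\vartheta$, the choice $\eta\asymp T^{-2m/(2m+d)}$ now gives $T^{-m/(2m+d)}$ for every $N$. This is the minimax rate even when there are no factors (Stone, 1982).

### 3.3 Joint Asymptotic Distribution

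Fix $x_0\in\mathcal X$. Put $a=\Sigma_\eta^{-1}K_{x_0}$, $D=a(x_0)=\|a\|_\eta^2$ and $s^2=Ea(X_t)^2$.

**Assumption 3.** $D\to\infty$, $D=O(s^2)$ and $T\Delta^2\to0$.

Let $\sigma_e^2=Ee_t^2$. When $q=p$, put $\Sigma_f=Ef_tf_t'$ and
$$\chi_t=\Omega^{-1}(r_t+\nu_{Bt})e_t-\Sigma_f^{-1}\Big\{\pi_B(f_t+\nu_{Ct})(\nu_{Bt}-\nu_{At})'L_B'+\pi_C(f_t+\nu_{Bt})(\nu_{Ct}-\nu_{At})'L_C'\Big\}\beta.$$

**Theorem 3.2.** Suppose that Assumptions 1–3 hold and $q=p$. Then
$$\begin{pmatrix}\sqrt T\,L'(\hat\beta-\beta)\\ \sqrt T\,(\hat g(x_0)-g(x_0))/s\end{pmatrix}\xrightarrow{d}N(0,\Psi)$$
in each of the following cases.

(a) $N\to\infty$ at any rate, with $\Psi=\sigma^2\operatorname{diag}(\Omega^{-1},1)$.

(b) $N\ge3$ is fixed, with $\Psi=\operatorname{diag}(E\chi_t\chi_t',\sigma_e^2)$.

If $q<p$, both statements remain true for the last coordinate.

The limit in (a) is that of KRR with observed factors. It is also the limit in Theorem 3.4 of ZLS, since their $\Omega_i$ equals $L\Omega L'+o(1)$ and their $\sigma_{x_0}^2$ is $\lim hs^2$.

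Apart from our explicit bound on the loadings and the split in Remark 2.1, their hypotheses imply ours:

- Their lower bound on $\Omega_i$ forces $q=p$ and $\Omega>0$, and keeps $L$ away from singularity.
- Their mixing condition gives $k\vartheta(k)\to0$, and their condition on the remainder $a_M$ gives $\kappa\lesssim h^{-1}=o(T^{1/2-2/\alpha})$, where $\alpha>4$ is their moment exponent. So Assumption 2(b) holds with $k=\lceil\kappa\rceil$.
- Their conditions $h\to0$, $\sigma_{x_0}^2>0$ and $T\eta\to0$ give Assumption 3. For us $T\eta=O(1)$ is enough when $\Sigma$ is injective.

In Example 2.2 with geometric mixing, Theorem 3.2 applies with $\eta\asymp1/T$ for every $m>d/2$.

The next result needs no knowledge of the regime. Let $\hat\sigma_e^2=\|R(Y-Z_A\hat b)\|^2/T$.

**Corollary 3.3.** Under Assumptions 1–3, for any sequence $N_T\ge3$, the interval
$$\hat g(x_0)\pm z_{1-\alpha/2}\,\hat\sigma_e\|w\|$$
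covers $g(x_0)$ with probability tending to $1-\alpha$. If $q=p$ and $z_0\in\mathbb R^p$ is fixed, the same interval shifted by $z_0'\hat\beta$ covers $g(x_0)+z_0'\beta$ with probability tending to $1-\alpha$.

We now determine when the correction is needed. Let
$$\bar\Sigma_v=N^{-1}\sum_{j}\operatorname{Var}(\dot v_{jt}),\qquad \mathsf b_N=\Omega^{-1}\big\{E(r_t\dot v_{it}')+L^{-1}\bar\Sigma_v\big\}\beta.$$

**Theorem 3.4.** Suppose that Assumptions 1–3 hold, $q=p$ and $N\to\infty$. Then
$$L'(\tilde\beta-\beta)=\frac1T\sum_t\Omega^{-1}r_t\epsilon_t-\frac{\mathsf b_N}{N}+o_P(T^{-1/2}+N^{-1}),$$
$$\frac{\tilde g(x_0)-g(x_0)}{s}=\frac1T\sum_t\frac{a(X_t)}{s}\epsilon_t+o_P(T^{-1/2}+N^{-1}).$$
Hence $(\tilde\beta,\tilde g)$ has the limit in Theorem 3.2(a) if $T=o(N^2)$. If $\liminf\|\mathsf b_N\|>0$, this condition is also necessary.

The bound on $\mathsf b_N$ holds, for instance, if $Ef_t=0$, $\Gamma_i=0$, unit $i$ loads on $f_{2t}$, and the $v_{jt}$ have a common nonsingular covariance. In that case $r_t=f_t$ and $\mathsf b_N=\Omega^{-1}L^{-1}\bar\Sigma_v\beta$.

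**Remark 3.5.** With unit-specific error variances, two units do not identify model (2.1). Take $d=q=1$, $q_1=0$, $g_j(x)=\theta_jx$, Gaussian errors and i.i.d. standard normal factors. Then
$$(X_{jt},Y_{jt})'=\lambda_jf_t+(v_{jt},\theta_jv_{jt}+\epsilon_{jt})'.$$
The vector $\lambda_j$ and the positive definite covariance $D_j$ of the last term are arbitrary, and $\theta_j=(D_j)_{12}/(D_j)_{11}$. For $c$ near $1$, take $\lambda_1=c\mathbf 1$, $\lambda_2=c^{-1}\mathbf 1$ and $D_j=I+\mathbf 1\mathbf 1'-\lambda_j\lambda_j'$. The law of the data is free of $c$, but $\theta_1=(1-c^2)/(2-c^2)$.

## 4 Homogeneous Model

Now let $g_i=g$ for all $i$. We treat $F$ as nonrandom, so no stationarity or mixing is involved. Put $n=|C|T\asymp NT$, and let $\mu$ be the average of the laws of $X_{it}$ over $i\in C$ and $t\in[T]$. Limits are taken as $n\to\infty$. Sums over $i$ run over $C$.

### 4.1 Estimation Procedure

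We replace the orthogonal projection used by ZLS with the oblique projection
$$P=I-Z_AQ_A(Q_B'Z_B'Z_AQ_A)^{-1}Q_B'Z_B'.$$
For a $T\times T$ matrix $\Pi$, put
$$\mathcal B_\Pi(\varphi,\psi)=n^{-1}\sum_i(\Phi_i\varphi)'\Pi\Phi_i\psi+\eta\langle\varphi,\psi\rangle.$$
The estimator $\hat g$ solves
$$\mathcal B_P(\varphi,\hat g)=n^{-1}\sum_i(\Phi_i\varphi)'PY_i\qquad\text{for all }\varphi\in\mathcal H.\tag{4.1}$$
With $\Phi$ and $Y$ stacked over $C$ and $\mathbf P=I\otimes P$, this gives $\hat g=\Phi^*(\mathbf P\Phi\Phi^*+n\eta I)^{-1}\mathbf PY$. We write $\hat g(x_0)=\sum_i\hat w_i'Y_i$ for the resulting weights.

### 4.2 Rate of Convergence

Let $P_0=I-F(F'F)^{-1}F'$ and $V(\varphi,\psi)=n^{-1}\sum_iE(\Phi_i\varphi)'P_0\Phi_i\psi$.

**Assumption 4.**

(a) $T>q$, and the eigenvalues of $F'F/T$ are bounded away from zero and infinity.

(b) $V(\varphi,\varphi)\ge c\int\varphi^2d\mu$ for all $\varphi\in\mathcal H$ and a constant $c>0$.

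(c) $\eta\to0$ and $\kappa=o(\sqrt n)$.

Part (b) excludes collinearity between $g(X_{it})$ and the factors. It plays the role of $\Omega>0$.

**Theorem 4.1.** Under Assumptions 1 and 4, $\|\hat g-g\|_\eta=O_P\big((NTh)^{-1/2}+\Delta\big)$.

In Example 2.2, the choice $\eta\asymp n^{-2m/(2m+d)}$ gives the minimax rate $(NT)^{-m/(2m+d)}$ for all $m>d/2$ and all shapes of the panel. For $d=1$ and $N<T$, ZLS obtain $N^{-2m/(2m+1)}$.

### 4.3 Asymptotic Normality

In this section, define $a\in\mathcal H$ by $V(a,\psi)+\eta\langle a,\psi\rangle=\psi(x_0)$ for all $\psi$, and put $D=a(x_0)$. Let $P^\dagger$ be $P$ with $A$ replaced by $C$, and let $\dot X_j$ have rows $\dot X_{jt}'$. With $\hat y_i=Y_i-\Phi_i\hat g$, set
$$\hat b_i=Q_A(Q_B'Z_B'Z_AQ_A)^{-1}Q_B'Z_B'\hat y_i,\qquad \hat c_t=\sum_i\hat w_{it}\hat b_i,$$
$$\hat\sigma^2=\frac{\sum_i\hat y_i'P\hat y_i}{|C|(T-\hat q)},\qquad \hat\Sigma_A=\frac{\sum_{j\in A}\dot X_j'P^\dagger\dot X_j}{|A|^2(T-\hat q)},\qquad \hat s^2=\hat\sigma^2\sum_i\|\hat w_i\|^2+\sum_t\hat c_t'\hat\Sigma_A\hat c_t.$$

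**Theorem 4.2.** Suppose that Assumptions 1 and 4 hold and $\sigma_i^2=\sigma^2$ for all $i$. Suppose also that $\max_t\|f_t\|=O(n^{1/4})$, $0<D=O(V(a,a))$ and $n\Delta^2\to0$. Then
$$(\hat g(x_0)-g(x_0))/\hat s\xrightarrow{d}N(0,1),$$
and $\hat s^2$ has exact order $D/(NT)$ in probability.

Theorem 4.3 of ZLS has a hypothesis that forces the mean squared loading on the latent factors to be $o(1/T)$. Here the loadings may have order one. Our estimator uses the responses of one group only, and we do not claim that its variance constant is optimal. Nor do we claim efficiency in Theorem 3.2(b).

## 5 Appendix

### A.1 Auxiliary Results

Let $\Xi$ be a linear map on $\mathbb R^T$ that is independent of $U_{\mathcal S}$. Assumption 1 gives, in the Hilbert–Schmidt norm,
$$E\big(\|\Xi U_{\mathcal S}\|_{HS}^2\mid\Xi\big)\lesssim\|\Xi\|_{HS}^2/N.\tag{A.1}$$
The same bound without the factor $1/N$ holds for $\epsilon_i$ and $e_i$. We use these bounds repeatedly. Let
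$$\mathcal G=\sigma(F,\ v_{jt}:j\in B\cup C,\ t\in[T]).$$
Then $\hat q$, $Q_B$ and $\Phi_i$, $i\in C$, are $\mathcal G$-measurable. Both $U_A$ and the $\epsilon_i$ are independent of $\mathcal G$.

**Lemma A.1.** Suppose that Assumption 1 holds, $NT\to\infty$, and $F'F/T$ and its inverse are $O_P(1)$. Then $\hat q=q$ with probability approaching one, and
$$G_{\mathcal S}:=Q_{\mathcal S}(L_{\mathcal S}'Q_{\mathcal S})^{-1}=(L_{\mathcal S}^+)'+O_P(\delta).$$

*Proof.* By (A.1), $F'U_{\mathcal S}/T$ and $U_{\mathcal S}'U_{\mathcal S'}/T$ are $O_P(\delta)$ for distinct groups. Therefore
$$M_{\mathcal S\mathcal S'}=L_{\mathcal S}(F'F/T)L_{\mathcal S'}'+O_P(\delta).$$
The leading term has rank $q$ and the same range as $L_{\mathcal S}$. Its $q$th singular value is bounded below in probability. Weyl's inequality gives $\hat q=q$. The perturbation bound for singular subspaces (Wedin, 1972) gives $Q_{\mathcal S}Q_{\mathcal S}'=L_{\mathcal S}L_{\mathcal S}^++O_P(\delta)$. Substitute this into $G_{\mathcal S}=Q_{\mathcal S}Q_{\mathcal S}'L_{\mathcal S}(L_{\mathcal S}'Q_{\mathcal S}Q_{\mathcal S}'L_{\mathcal S})^{-1}$. ∎

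The lemma applies in Section 3, by ergodicity and $\Sigma_f\succeq\Omega$, and in Section 4. We work on events of probability approaching one on which all inverses exist. Put
$$\tilde U_{\mathcal S}=U_{\mathcal S}G_{\mathcal S},\qquad \tilde Z_{\mathcal S}=Z_{\mathcal S}G_{\mathcal S}=F+\tilde U_{\mathcal S}.$$
The matrices $\tilde Z_{\mathcal S}$ and $Z_{\mathcal S}Q_{\mathcal S}$ have the same range.

The next lemma concerns Section 3. Let $\hat\Sigma=\Phi^*\Phi/T$ and $\hat\Sigma_\eta=\hat\Sigma+\eta$. Let $\xi_t$ collect $f_t$ and the time-$t$ errors of a fixed finite set of units containing $i$. For a fixed square integrable function $\zeta_t=\zeta(\xi_t)$, write $\zeta_t=\zeta_t^\parallel+\zeta_t^\perp$, where $\zeta_t^\parallel$ is its projection on the closure of $\{\varphi(X_t):\varphi\in\mathcal H\}$.

**Lemma A.2.** Under Assumptions 1 and 2 the following hold.

(a) $\|\Sigma_\eta^{-1/2}(\hat\Sigma-\Sigma)\Sigma_\eta^{-1/2}\|=o_P(1)$, and $\operatorname{tr}S=O_P(h^{-1})=o_P(T)$.

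(b) $\|R\zeta-\zeta^\perp\|=o_P(\sqrt T)$.

(c) If Assumption 3 also holds, then $\|w-\Phi a/T\|=o_P(s/\sqrt T)$, $T\|w\|^2/s^2\to1$ in probability, and $w'\zeta=o_P(s)$.

*Proof.* (a) Put $\phi_t=\Sigma_\eta^{-1/2}K_{X_t}$, so that $\|\phi_t\|^2\le\kappa$ and $E\phi_t\otimes\phi_t=\Sigma\Sigma_\eta^{-1}$. Note that $\kappa\gtrsim1$. The process $\xi_t$ has mixing coefficients $\vartheta$. Split $[T]$ into residue classes modulo $k$. By Berbee's (1979) lemma, each class can be coupled with an i.i.d. sequence $\xi_t^*$ with the same marginal law and $P(\xi_t^*\ne\xi_t)\le\vartheta(k)$. This changes $T^{-1}\sum_t\phi_t\otimes\phi_t$ by at most $2\kappa\vartheta(k)$ in expected norm.

We use the operator Bernstein inequality (Tropp, 2015, Section 7.3; Minsker, 2017). For independent centered self-adjoint operators $O_j$ with $\|O_j\|\le b$ and $\sum_jEO_j^2\preceq W$, it states that
$$E\Big\|\sum_jO_j\Big\|\lesssim\sqrt{\|W\|\ell}+b\ell,\qquad \ell=\log(1+\operatorname{tr}W/\|W\|).$$
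A class has size $l\ge T/(2k)$, and we may take $b\asymp\kappa$ and $W=l\kappa\Sigma\Sigma_\eta^{-1}$. The expected deviation of its average is then $O(\sqrt x+x)$, where $x=k\kappa\log(2+\kappa)/T\to0$. This proves the first claim. It follows that
$$\operatorname{tr}S=\operatorname{tr}(\hat\Sigma\hat\Sigma_\eta^{-1})\le(1+o_P(1))\,T^{-1}\sum_t\|\phi_t\|^2=O_P(h^{-1}).$$

(b) We first show that
$$T^{-1}\sum_t\zeta_t^\perp\phi_t=o_P(1).\tag{A.2}$$
Given $\varepsilon>0$, write $\zeta^\perp=\zeta^{(1)}+\zeta^{(2)}$, with $\zeta^{(1)}$ bounded and $\|\zeta_t^{(2)}\|_{L^2}\le\varepsilon$. By Cauchy–Schwarz, (a) and ergodicity, $\zeta^{(2)}$ contributes at most $\varepsilon+o_P(1)$. Since $E\zeta_t^\perp\phi_t=0$, we have $\|E\zeta_t^{(1)}\phi_t\|=\|E\zeta_t^{(2)}\phi_t\|\le\varepsilon$. By the coupling, the centered average of $\zeta_t^{(1)}\phi_t$ has expected norm $O(\sqrt{k\kappa/T}+\sqrt\kappa\,\vartheta(k))=o(1)$. This proves (A.2).

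By (a) and (A.2),
$$\zeta^{\perp\prime}S\zeta^\perp/T=\|\hat\Sigma_\eta^{-1/2}\Phi^*\zeta^\perp/T\|^2=o_P(1).$$
Moreover,
$$\zeta^{\parallel\prime}R\zeta^\parallel/T=\min_\varphi\big\{\|\zeta^\parallel-\Phi\varphi\|^2/T+\eta\|\varphi\|_{\mathcal H}^2\big\}=o_P(1),$$
as is seen by inserting a fixed $\varphi$ close to $\zeta^\parallel$ in $L^2$. Now use $R\zeta-\zeta^\perp=R\zeta^\parallel-S\zeta^\perp$ and $0\preceq S,R\preceq I$.

(c) We have $w=\Phi\hat a/T$ with $\hat a=\hat\Sigma_\eta^{-1}K_{x_0}$. By (a), $\|\hat a-a\|_\eta=o_P(\sqrt D)$ and $\|\Phi a\|^2/T=s^2+o_P(D)$. This gives the first two claims. By (A.2), $|w'\zeta^\perp|\le\|\hat a\|_\eta\,o_P(1)=o_P(s)$.

Choose $\varphi\in\mathcal H$ within $\varepsilon$ of $\zeta^\parallel$ in $L^2$. Then $|w'(\zeta^\parallel-\Phi\varphi)|\le s(\varepsilon+o_P(1))$. Since $s\to\infty$,
$$w'\Phi\varphi=\varphi(x_0)-\eta\langle\hat a,\varphi\rangle=O(1)+O_P(\sqrt{\eta D})=o_P(s).$$
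As $\varepsilon$ is arbitrary, the last claim follows. ∎

### A.2 Proofs in Section 3.2

*Proof of Theorem 3.1.* Let $\rho=\eta\hat\Sigma_\eta^{-1}g$. Then $R\Phi g=\Phi\rho$, and Lemma A.2(a) gives
$$\|\rho\|_\eta=O_P(\Delta),\qquad \|R\Phi g\|=O_P(\sqrt T\Delta).\tag{A.3}$$
We have $\hat b=G_A\hat\gamma$, where $\hat\gamma=(\tilde Z_B'R\tilde Z_A)^{-1}\tilde Z_B'RY$. By Lemma A.2(b), $F'RF/T\to\Omega$ in probability. By (A.1), the matrices $F'RU_A$, $U_B'RF$ and $U_B'RU_A$ are $O_P(\sqrt T)$. Hence
$$\hat\gamma-\gamma=(\Omega^{-1}+o_P(1))\,T^{-1}\tilde Z_B'R(\Phi g+\epsilon-U_AG_A\gamma).\tag{A.4}$$
The matrix $R\tilde Z_B$ is $\mathcal G$-measurable with norm $O_P(\sqrt T)$. Therefore $\hat\gamma-\gamma=O_P(T^{-1/2}+\Delta)$.

Next,
$$\hat g-g=\hat\Sigma_\eta^{-1}\Phi^*y/T-\rho,\qquad y=\epsilon-U_A\hat b-F(\hat\gamma-\gamma).\tag{A.5}$$
The first term has squared $\|\cdot\|_\eta$-norm $(1+o_P(1))\,y'Sy/T$. By (A.1), this is $O_P(\operatorname{tr}S/T+\|\hat\gamma-\gamma\|^2)$. Since $h^{-1}\gtrsim1$, the rate for $\hat g$ follows.

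Let $q=p$. Put $\hat L=\hat\Lambda L_A$ and $\bar M_{\mathcal S\mathcal S'}=T^{-1}\sum_t(f_t+\nu_{\mathcal St})(f_t+\nu_{\mathcal S't})'$. From $L=\sum_{\mathcal S}\pi_{\mathcal S}L_{\mathcal S}$ and $\hat L'\hat\beta=\hat\gamma$, we get
$$\begin{aligned}\hat L-L&=\pi_BL_B(\bar M_{BC}-\bar M_{AC})\bar M_{AC}^{-1}+\pi_CL_C(\bar M_{CB}-\bar M_{AB})\bar M_{AB}^{-1},\\ L'(\hat\beta-\beta)&=\hat\gamma-\gamma-(\hat L-L)'\hat\beta.\end{aligned}\tag{A.6}$$
The differences of the matrices $\bar M$ are $O_P(\delta)$, and the inverses converge to $\Sigma_f^{-1}$. This gives the rate for $\hat\beta$. ∎

### A.3 Proofs in Section 3.3

*Proof of Theorem 3.2.* We first derive linear representations. By Lemma A.1 and (A.1), replacing $\epsilon-U_AG_A\gamma$ by $e$ in (A.4) costs $O_P(\delta T^{-1/2})$. By (A.3), the term in $\Phi g$ is $o_P(T^{-1/2})$.

By Lemma A.2(b) and $\|SU_B\|^2=O_P(\operatorname{tr}S)$, the rows of $R\tilde Z_B$ are $(r_t+\nu_{Bt})'$, up to a $\mathcal G$-measurable matrix of norm $o_P(\sqrt T)$. Since $e$ is independent of $\mathcal G$,
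$$\sqrt T(\hat\gamma-\gamma)=T^{-1/2}\sum_t\Omega^{-1}(r_t+\nu_{Bt})e_t+o_P(1).$$
When $q=p$, (A.6) turns this into
$$\sqrt T\,L'(\hat\beta-\beta)=T^{-1/2}\sum_t\chi_t+o_P(1).\tag{A.7}$$

By (A.5),
$$\hat g(x_0)-g(x_0)=w'e-w'U_A(\hat b-b)-w'F(\hat\gamma-\gamma)-\rho(x_0).$$
Here $w'U_A=O_P(\|w\|)$, $w'F=o_P(s)$ and $|\rho(x_0)|\le\sqrt D\|\rho\|_\eta=o_P(s/\sqrt T)$. Lemma A.2(c) and (A.1) allow us to replace $w$ by $\Phi a/T$ in $w'e$. For any $q\le p$, we obtain
$$\sqrt T(\hat g(x_0)-g(x_0))/s=T^{-1/2}\sum_ta(X_t)e_t/s+o_P(1).\tag{A.8}$$

If $N\to\infty$, the terms of (A.7) and (A.8) that contain some $\nu_{\mathcal St}$ have variance $O(1/N)$. We then replace $(\chi_t,e_t)$ by $(\Omega^{-1}r_t\epsilon_t,\epsilon_t)$. In both regimes, $(\chi_t,e_t)$ is now a fixed function of $\xi_t$. The summands are martingale differences for the filtration generated by $F$ and the errors up to time $t$. Also $E\|\chi_te_t\|^2<\infty$, by independence and the fourth moment condition.

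The martingale central limit theorem (Hall and Heyde, 1980, Theorem 3.2) requires that the largest normalized summand vanish in $L^2$ and that the sum of squares converge in probability. We check these conditions for each linear combination of the coordinates.

By stationarity and ergodicity, $E\max_t\|\chi_t\|^2=o(T)$ and $T^{-1}\sum_t\chi_t\chi_t'\to E\chi_t\chi_t'$. Since $a(x)^2\le\kappa D$,
$$T^{-2}\sum_tE\big(a(X_t)e_t/s\big)^4\lesssim\kappa D/(Ts^2)\to0.$$
This controls the largest summand in (A.8). With Lemma A.2(c) and Chebyshev's inequality given $(X_t)$, it also yields $T^{-1}\sum_ta(X_t)^2e_t^2/s^2\to Ee_t^2$. Finally, Lemma A.2(c), applied to each coordinate of $\chi_te_t$, gives
$$T^{-1}\sum_t\chi_te_t\,a(X_t)/s\to0$$
in probability. The Cramér–Wold device completes the proof. ∎

*Proof of Corollary 3.3.* In (A.5), $\|y-e\|=o_P(\sqrt T)$. Also $\|Se\|^2=O_P(\operatorname{tr}S)$. With (A.3), this gives $\|R(Y-Z_A\hat b)-e\|=o_P(\sqrt T)$, so $\hat\sigma_e^2-\sigma_e^2\to0$ in probability.

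Every subsequence has a further subsequence on which $N_T$ is constant or tends to infinity. Apply Theorem 3.2 and Lemma A.2(c) along it. The second statement follows from $z_0'(\hat\beta-\beta)=O_P(T^{-1/2})=o_P(\|w\|)$. ∎

*Proof of Theorem 3.4.* Put $\bar U=U(L')^{-1}$. As $\|\bar U\|=o_P(\sqrt T)$,
$$L'(\tilde\beta-\beta)=(\Omega^{-1}+o_P(1))\,T^{-1}(F+\bar U)'R(\Phi g+\epsilon-U\beta).$$
As above, the terms in $\Phi g$ and $\epsilon$ contribute $T^{-1}\sum_t\Omega^{-1}r_t\epsilon_t+o_P(T^{-1/2})$.

Write $U=U^\circ+\dot v_i/N$. The matrix $U^\circ$ is independent of $(F,\Phi)$ and satisfies (A.1). By Lemma A.2(b),
$$F'RU/T=N^{-1}E(r_t\dot v_{it}')+o_P(N^{-1})+O_P(\delta).$$
The rows of $U^\circ$ have fourth moments $O(N^{-2})$, so $U^{\circ\prime}U^\circ/T=\bar\Sigma_v/N+o_P(N^{-1})$. Further, $U^{\circ\prime}SU^\circ/T=O_P(\operatorname{tr}S/(NT))$. The terms of $U'RU/T$ that contain $\dot v_i$ are $O_P(N^{-3/2})$. Hence
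$$U'RU/T=\bar\Sigma_v/N+o_P(N^{-1}),$$
and the first expansion follows.

For the second expansion, use
$$\tilde g(x_0)-g(x_0)=w'\epsilon-\rho(x_0)-w'FL'(\tilde\beta-\beta)-w'U\tilde\beta.$$
Here $w'F=o_P(s)$, $w'\dot v_i=o_P(s)$ and $w'U^\circ=O_P(s\delta)$.

The leading random terms in the two expansions are those of Theorem 3.2(a). Suppose that $\liminf\|\mathsf b_N\|>0$ and $\sqrt T/N\not\to0$. Along a subsequence, $\sqrt TL'(\tilde\beta-\beta)$ then diverges or has a normal limit with nonzero mean. ∎

### A.4 Proofs in Section 4

*Proof of Theorem 4.1.* Put $\mathcal B=V+\eta\langle\cdot,\cdot\rangle$ and $\omega=(NTh)^{-1/2}=o(1)$. By Assumption 4(b), $\mathcal B(\varphi,\varphi)\asymp\|\varphi\|_\eta^2$. Norms of bilinear forms below are taken relative to $\|\cdot\|_\eta$.

*Step 1: concentration.* Let $\Pi$ be $I$ or $P_0$. Put $\phi_{it}=\Sigma_\eta^{-1/2}K_{X_{it}}$ and $O=\sum_{i,t,l}\Pi_{tl}\,\phi_{it}\otimes\phi_{il}$. Resampling one $X_{it}$ changes $O$, in Hilbert–Schmidt norm, by at most
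$$4\sqrt\kappa\,\Big\|\sum_l\Pi_{tl}\phi_{il}\Big\|+4\kappa.$$
Moreover, $\sum_t\|\sum_l\Pi_{tl}\phi_{il}\|^2\le T\kappa$. The Efron–Stein inequality, applied coordinatewise, gives $E\|O-EO\|_{HS}^2\lesssim n\kappa^2=o(n^2)$. Thus $\|\mathcal B_{P_0}-\mathcal B\|=o_P(1)$, and uniformly in $\varphi$,
$$n^{-1}\sum_i\|\Phi_i\varphi\|^2\le(1+o_P(1))\|\varphi\|_\eta^2.$$

*Step 2: the oblique projection.* The matrices $J=\tilde Z_B'\tilde Z_A/T$ and $J_*=\tilde Z_B'F/T$ both equal $F'F/T+O_P(\delta)$. We have $P=I-\tilde Z_AJ^{-1}\tilde Z_B'/T$. Define the $\mathcal G$-measurable matrix
$$P_*=I-FJ_*^{-1}\tilde Z_B'/T.$$
Both $P$ and $P_*$ have norm $O_P(1)$. From $P_*F=0$ and $\tilde Z_B'P=0$ we get $P_*=P_*P_0$ and $P=P_*P$. That is,
$$P_*-P_0=-FJ_*^{-1}\tilde U_B'P_0/T,\qquad P-P_*=-P_*\tilde U_AJ^{-1}\tilde Z_B'/T.\tag{A.9}$$
Now $U_B$ is independent of $P_0\Phi_i$, and $U_A$ is independent of $P_*'\Phi_i$. Also $E\sum_i\|\Phi_i\Sigma_\eta^{-1/2}\|_{HS}^2=n/h$. Hence (A.1) gives
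$$\sup_{\|\varphi\|_\eta\le1}\frac1n\sum_i\Big\{\|(P_*-P_0)\Phi_i\varphi\|^2+\|(P-P_*)'\Phi_i\varphi\|^2\Big\}=O_P(\omega^2).\tag{A.10}$$
Therefore
$$\|\mathcal B_P-\mathcal B\|+\|\mathcal B_{P_*}-\mathcal B\|=o_P(1).\tag{A.11}$$
In particular, both forms are coercive, and (4.1) has a unique solution.

*Step 3: the rate.* By (4.1) and $P_*F=0$,
$$\mathcal B_P(\varphi,\hat g-g)=\frac1n\sum_i(\Phi_i\varphi)'P\epsilon_i+\frac1n\sum_i(\Phi_i\varphi)'(P-P_*)F\gamma_i-\eta\langle\varphi,g\rangle.$$
Take the supremum over $\|\varphi\|_\eta\le1$. Given all covariates, the first term has second moment at most a constant times
$$\|P\|^2n^{-2}\sum_i\|\Phi_i\Sigma_\eta^{-1/2}\|_{HS}^2=O_P(\omega^2).$$
The second term is $O_P(\omega)$ by (A.10), and the third is at most $\Delta$. Coercivity completes the proof. ∎

*Proof of Theorem 4.2.*

*Step 1: weights.* Define $a_*$ by $\mathcal B_{P_*}(a_*,\psi)=\psi(x_0)$ for all $\psi$, and define $\hat a$ likewise with $P$. By (A.11), both are within $o_P(\sqrt D)$ of $a$ in $\|\cdot\|_\eta$. We have $\hat w_i=P'\Phi_i\hat a/n$. Put $w_i=P_*'\Phi_ia_*/n$, which is $\mathcal G$-measurable, and write $w,\hat w$ for the stacked vectors.

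By (A.10), $\|\hat w-w\|=o_P(\sqrt{D/n})$. Clearly $\|w\|^2=O_P(D/n)$. Conversely, (A.11) gives $\sum_iw_i'\Phi_ia=V(a,a)+o_P(D)$. By Cauchy–Schwarz and $D=O(V(a,a))$, the order of $\|w\|^2$ is exactly $D/n$.

The formula for $P_*$ gives
$$n|w_{it}|\le O_P(1)\sqrt{\kappa D}\,\Big(1+\max_l\|(\tilde Z_B)_l\|\Big).$$
The maximum over the rows is $O_P(n^{1/4})$, by the bound on $f_t$ and the fourth moment condition. Since $\kappa=o(\sqrt n)$,
$$\max_{i,t}|w_{it}|=o_P(\|w\|).\tag{A.12}$$

*Step 2: expansion.* By (A.9), $P\hat y_i=P_*(\hat y_i-U_A\hat b_i)$. Taking $\varphi=a_*$ in (4.1) gives the exact identity
$$\hat g(x_0)-g(x_0)=\sum_iw_i'(\epsilon_i-U_A\hat b_i)-\eta\langle a_*,g\rangle.$$
The last term is $O_P(\sqrt D\Delta)=o_P(\|w\|)$.

Put $H=G_AJ^{-1}\tilde Z_B'/T$. This matrix is independent of the $\epsilon_i$ and has norm $O_P(T^{-1/2})$. We have $\hat b_i=H\hat y_i$ and
$$\hat y_i=\tilde Z_A\gamma_i-\tilde U_A\gamma_i+\epsilon_i-\Phi_i(\hat g-g).$$
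Thus Lemma A.1 and Theorem 4.1 give
$$\hat b_i=b_i+H\epsilon_i+\rho_i,\qquad N^{-1}\sum_i\|\rho_i\|^2=O_P(\delta^2+\|\hat g-g\|_\eta^2)=o_P(1).\tag{A.13}$$

By (A.1), $\sum_i\|U_A'w_i\|^2=O_P(\|w\|^2/N)$. So $\sum_iw_i'U_A\rho_i=o_P(\|w\|)$ by Cauchy–Schwarz. Also $\sum_iw_i'U_AH\epsilon_i=O_P(\delta\|w\|)$, by conditioning on the covariates. With $c_t=\sum_iw_{it}b_i$, we obtain
$$\hat g(x_0)-g(x_0)=\sum_{i,t}w_{it}\epsilon_{it}-|A|^{-1}\sum_{j\in A}\sum_tc_t'\dot v_{jt}+o_P(\|w\|).$$

Given $\mathcal G$, these summands are independent and centered. Their total variance is
$$s_n^2=\sigma^2\|w\|^2+\sum_tc_t'\operatorname{Var}(u_{At})c_t.$$
We have $\sum_t\|c_t\|^2\lesssim N\|w\|^2$ and $\max_t\|c_t\|\lesssim N\max_{i,t}|w_{it}|$. Hence $s_n^2\asymp\|w\|^2$, and the fourth moments of the summands add up to $O(\|w\|^2\max_{i,t} w_{it}^2)$. By (A.12) and Lyapunov's theorem, $(\hat g(x_0)-g(x_0))/s_n\xrightarrow{d}N(0,1)$.

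*Step 3: variance estimation.* Put $y_i=Y_i-\Phi_ig=F\gamma_i+\epsilon_i$. Since $P\tilde Z_A=0$ and $\tilde Z_B'P=0$,
$$y_i'Py_i=(\epsilon_i-\tilde U_B\gamma_i)'(I-\tilde Z_AJ^{-1}\tilde Z_B'/T)(\epsilon_i-\tilde U_A\gamma_i).$$
We have $\tilde U_A'\tilde U_B=O_P(\sqrt T/N)$. By (A.1), for $\mathcal S=A,B$, the matrix $F'\tilde U_{\mathcal S}$ is $O_P(\sqrt{T/N})$, and so is the root mean square of $\|\tilde U_{\mathcal S}'\epsilon_i\|$ over $i$. The root mean square of $\|F'\epsilon_i\|$ is $O_P(\sqrt T)$. Expanding and using $J=F'F/T+O_P(\delta)$, we find
$$|C|^{-1}\sum_iy_i'Py_i=|C|^{-1}\sum_i\epsilon_i'P_0\epsilon_i+O_P(\sqrt{T/N})=(T-q)\{\sigma^2+O_P(\delta)\}.$$
The last step uses $\operatorname{Var}(\epsilon_i'P_0\epsilon_i)\lesssim T$ and $T-q\asymp T$. Replacing $y_i$ by $\hat y_i$ costs $o_P(T)$, so $\hat\sigma^2\to\sigma^2$ in probability.

The same computation applies to pairs of columns of $\dot X_j=FL_j'+\dot v_j$, with $A$ and $C$ interchanged. It gives $N\|\hat\Sigma_A-\operatorname{Var}(u_{At})\|=O_P(\delta)$.

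Finally, (A.13) gives
$$\hat c_t-c_t=\sum_i(\hat w_{it}-w_{it})b_i+\sum_i\hat w_{it}\rho_i+\sum_i\hat w_{it}H\epsilon_i.$$
Apply Cauchy–Schwarz to the first two sums, and condition on the covariates in the third. This yields $N^{-1}\sum_t\|\hat c_t-c_t\|^2=o_P(\|w\|^2)$. Hence $\hat s^2/s_n^2\to1$ in probability. ∎

### A.5 Verification of Example 2.2

Let $\|\cdot\|_2$ be the $L^2$ norm on the torus. If $\varphi$ has zero integral, the lower bound on the densities gives $\operatorname{Var}(\varphi(X_{it})\mid F)\gtrsim\|\varphi\|_2^2$. Therefore
$$V(\varphi,\varphi)\gtrsim T^{-1}\operatorname{tr}(P_0)\,\|\varphi\|_2^2,$$
which is Assumption 4(b). Similarly, if $c'f_t=\varphi(X_t)$ almost surely for some $\varphi$ in the closure of $\mathcal H$, then $\varphi=0$. So $\Omega>0$ whenever $\Sigma_f>0$. In particular, $f_{1t}$ may contain an intercept.

Put $\theta=d/(2m)<1$. In both settings, comparison with the Fourier basis gives $D\asymp\eta^{-\theta}$. The Sobolev interpolation inequality and $\eta\|a\|_{\mathcal H}^2\le D$ give
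$$D=a(x_0)\lesssim\|a\|_2^{1-\theta}\|a\|_{\mathcal H}^{\theta}\lesssim\|a\|_2^{1-\theta}D^{(1+\theta)/2}.$$
Thus $D\lesssim\|a\|_2^2$. This gives $D=O(s^2)$ in Section 3 and $D=O(V(a,a))$ in Section 4. ∎
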